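# A short proof that the ω-gluing property is equiconsistent with o(κ) = ω₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Poveda proved that a measurable cardinal with the $\omega$-gluing property is equiconsistent with a cardinal of Mitchell order $\omega_1$. We give a shorter proof. The upper bound uses a single forcing iteration, with no fast function, and replaces their Coding Lemma by a finite descent through the coordinates of the iteration. The lower bound uses the gluing property once.

## 1. Introduction

A measurable cardinal $\kappa$ has the **$\omega$-gluing property** if the following holds for every sequence $\langle W_n:n<\omega\rangle$ of nonprincipal $\kappa$-complete ultrafilters on $\kappa$. There are an elementary embedding $j:V\to M$, with $\operatorname{crit}(j)=\kappa$ and ${}^\kappa M\subseteq M$, and ordinals $\eta_0<\eta_1<\cdots$ such that
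$$W_n=\{X\subseteq\kappa:\eta_n\in j(X)\}\qquad(n<\omega).$$

**Theorem (Hayut–Poveda [HP1]).** *Over ZFC, the existence of a cardinal with the $\omega$-gluing property is equiconsistent with the existence of a cardinal $\kappa$ with $o(\kappa)=\omega_1$.*

Let $(\mathrm H)$ say that no inner model has a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$, and let $K$ be the core model. We prove the two directions in the following form.

**Theorem A.** *Assume $(\mathrm H)$, $V=K$ and $o(\kappa)=\omega_1$. Then $\kappa$ has the $\omega$-gluing property in a set-generic extension.*

**Theorem B.** *Assume $(\mathrm H)$. If $\kappa$ has the $\omega$-gluing property, then $o^K(\kappa)\ge\omega_1$.*

### Previous work

The upper bound in [HP1, §6] first adds a fast function and classifies the measures of that extension. It then iterates tree Prikry forcings with nonstationary support. Its main step, the Coding Lemma, assigns to each $\kappa$-complete ultrafilter of the final model a code that the fast function can guess. The proof of that lemma uses covering by nowhere stationary sets, an analysis of maximal stems, and a $\Delta$-system and Erdős–Rado argument on $(2^{\aleph_0})^+$ finite iterations. The lower bound in [HP1, §7] is a recursion of length $\omega_1$.

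The sequel [HP2] extends the theorem to uncountably many ultrafilters, again using a fast function and a Coding Lemma. Normal measures in similar extensions were analysed by Gitik and Kaplan [GK].

### What is new

The contribution of this paper is the proof, which makes three simplifications.

1. **No guessing.** The generic chooses the ultrafilters at each stage, as in Hamkins's lottery preparation [Ha]. It is then enough to show that each $\kappa$-complete ultrafilter on $\kappa$ in $V[G]$ belongs to $\operatorname{Ult}(V,U)[G]$ for all normal $U$ of large enough order.
2. **A descent in place of the Coding Lemma.** Proposition 10 proves this by eliminating finitely many coordinates from the top down. The process stops because the coordinates decrease. All conditions used lie in the generic filter, so no comparison of different finite iterations is needed.
3. **One gluing for the lower bound.** We glue extensions of all the extendible normal measures of $K$ at once.

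The use of tree Prikry forcing, the definition of the gluing measure from a Prikry sequence, and the use of $\sup_n\eta_n$ and a tail filter in the lower bound come from [HP1]. The definition of the measure goes back to Gitik [G1]. Nonstationary support and its fusion argument are due to Friedman and Magidor [FM] and, for Prikry-type iterations, to Ben-Neria and Unger [BU].

We prove all the forcing lemmas we need, including the Prikry property. Beyond textbook facts on forcing and iterated ultrapowers, we quote only the core model theorem below, on which the earlier proofs also rely.

## 2. Iterations and the core model

An *iteration* of $N_0$ is a linear iterated ultrapower with models $N_\nu$ and maps $j_{\nu\nu'}$, for $\nu\le\nu'\le\theta$. Here $N_{\nu+1}=\operatorname{Ult}(N_\nu,E_\nu)$, where $E_\nu\in N_\nu$ is a normal measure on some $\mu_\nu$, and direct limits are taken at limit stages. The iteration is *normal* if the $\mu_\nu$ strictly increase.

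Iterates of $K$ are well-founded. In a normal iteration, every element of $N_\nu$ has the form $j_{0\nu}(f)(a)$, where $f\in N_0$ and $a$ is a finite tuple of earlier critical points.

**Fact (Mitchell [M1, M2]; see also [Z]).** *Under $(\mathrm H)$, $K$ is a uniformly definable inner model of $\mathrm{ZFC}+V=K$, and the following hold.*

- **(K1)** *Set forcing preserves $(\mathrm H)$ and does not change $K$.*
- **(K2)** *In $K$, the Mitchell order well-orders the normal measures on each cardinal.*
- **(K3)** *Every elementary embedding of $K$ into a transitive class is the map of a normal iteration of $K$.*

Applying (K3) to an ultrapower map, and looking at the first measure used, gives:

- **(K4)** *A normal $K$-ultrafilter $E$ with $\operatorname{Ult}(K,E)$ well-founded belongs to $K$.*

**Theorems A and B imply the equiconsistency.** If $o(\kappa)\ge\omega_1$ for some $\kappa$, then the least such $\kappa$ has $o(\kappa)=\omega_1$. So by Theorem B, the gluing property yields an inner model of $T=\mathrm{ZFC}+\exists\kappa\,(o(\kappa)=\omega_1)$, whether or not $(\mathrm H)$ holds.

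Conversely, if $T$ is consistent, then so is $T+\neg\mathrm{Con}(T)$, and this theory implies $(\mathrm H)$. By (K4), $U\cap K\in K$ for every normal measure $U$. Induction on $\zeta\le\omega_1$ then shows that $o(\alpha)\ge\zeta$ implies $o^K(\alpha)\ge\zeta$. Thus $K$ satisfies the hypotheses of Theorem A for some $\kappa$.

We need one standard observation about iterations.

**Lemma 1.** *Let $j_{0\theta}:N_0\to N_\theta$ be an iteration map and $y\in N_\theta$. There are a finite iteration $i:N_0\to\bar N$ and an elementary $k:\bar N\to N_\theta$ with $k\circ i=j_{0\theta}$ and $y\in\operatorname{ran}k$.*

*Proof.* Induct on $\theta$. The zero and limit cases are immediate. If $\theta=\nu+1$ and $y=[f]_{E_\nu}$, take $k:\bar N\to N_\nu$ with $f$ and $E_\nu=k(\bar E)$ in its range. Then use $\operatorname{Ult}(\bar N,\bar E)$ and the map $[g]_{\bar E}\mapsto[k(g)]_{E_\nu}$. ∎

## 3. The forcing

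### One step

Let $\alpha$ be a limit ordinal. Let $\vec W=\langle W_n:n<\omega\rangle$ be a sequence of ultrafilters on $\alpha$ that are $\alpha$-complete, meaning closed under intersections of length less than $\alpha$. Principal ultrafilters are allowed here.

A **$\vec W$-rule** is a function $A$ on $\alpha^{<\omega}$ with $A(t)\in W_{|t|}$ for all $t$. A sequence $b$ **obeys $A$ from $n$ on** if $b(m)\in A(b{\restriction}m)$ for all $m\ge n$ in its domain.

The poset $Q_\alpha$ consists of all triples $(\vec W,t,A)$, where $\vec W$ is any such sequence, $t\in\alpha^{<\omega}$, and $A$ is a $\vec W$-rule. Put $(\vec W',t',A')\le(\vec W,t,A)$ if $\vec W'=\vec W$, $t'\supseteq t$, $A'\subseteq A$ pointwise, and $t'$ obeys $A$ from $|t|$ on. Write $\le^*$ if also $t'=t$. Every $\le^*$-decreasing sequence of length less than $\alpha$ has a $\le^*$-lower bound.

A generic filter $g$ chooses one $\vec W$ and a sequence $b\in\alpha^\omega$. By density, $b$ obeys each ground model $\vec W$-rule from some point on. Also
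$$(\vec W,t,A)\in g\iff t\subseteq b\text{ and }b\text{ obeys }A\text{ from }|t|\text{ on},\tag{1}$$
since a condition satisfying the right side is compatible with every member of $g$.

**Lemma 2.** *Let $\rho$ be a $Q_\alpha$-name for an ordinal below $\lambda<\alpha$. For each $\vec W$ there is a rule $A$ such that $(\vec W,t,A)$ decides $\rho$ for every $t$.*

*Proof.* Give $t$ colour $\nu<\lambda$ if some $(\vec W,t,B)$ forces $\rho=\nu$, and colour $\lambda$ if there is no such $\nu$. This is well defined, as conditions with the same $\vec W$ and $t$ are compatible. Choose $A(t)\in W_{|t|}$ on which the colour of $t^\frown x$ is constant.

If this constant is $\nu<\lambda$, pasting together the witnessing rules above the nodes $t^\frown x$ shows that $t$ has colour $\nu$. Conversely, if $t$ has colour $\nu<\lambda$, then so do almost all $t^\frown x$. So the constant is always the colour of $t$. Hence all extensions of $(\vec W,t,A)$ have stems of the same colour, and those that decide $\rho$ give it the same value. ∎

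### The iteration

Fix a measurable cardinal $\kappa$. For $\gamma<\kappa$, let $\hat\gamma$ be the least inaccessible above $\gamma$. Define $P_\beta$ by recursion on $\beta\le\kappa$. A condition is a function $p$ such that:

- $\operatorname{dom}p$ is a set of inaccessibles below $\beta$, and $\operatorname{dom}p\cap\delta$ is nonstationary in $\delta$ for every inaccessible $\delta\le\beta$;
- each $p(\alpha)$ is a $P_\alpha$-name, forced by the empty condition to belong to the $Q_\alpha$ of $V^{P_\alpha}$.

We identify names that are forced to be equal, and use representatives of rank below $\hat\alpha$. Thus $P_{\gamma+1}\in V_{\hat\gamma}$.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}\alpha\Vdash q(\alpha)\le p(\alpha)$ for all $\alpha\in\operatorname{dom}p$, with $\le^*$ in place of $\le$ for all but finitely many $\alpha$.

Put $q\le^*p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and the *empty* condition forces $q(\alpha)\le^*p(\alpha)$ for all $\alpha\in\operatorname{dom}p$. So $\le^*$ is a coordinatewise order. We say "$*$-open" for open under $\le^*$, and "$*$-dense open" for dense and open under $\le^*$. A $*$-dense open set is also dense under $\le$.

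Let $P=P_\kappa$. For an interval $I$, let $P(I)=\{p:\operatorname{dom}p\subseteq I\}$. We write $P(\gamma,\beta)$ when $I$ is the open interval $(\gamma,\beta)$. Throughout, $G\subseteq P$ is generic, and $V_\xi$ is computed in the ground model. We record four elementary facts.

**(P1)** If $p$ and $q$ have disjoint domains, then $r\le p\cup q$ iff $r\le p$ and $r\le q$. So $G$ is closed under restrictions and finite disjoint unions. As usual, $G_\gamma=G\cap P_\gamma$ is generic, and $G_{\alpha+1}$ factors as $G_\alpha*g$ for inaccessible $\alpha$. A one-coordinate condition $\{(\alpha,\tau)\}$ is in $G$ iff $\tau^G\in g$.

**(P2)** In $P(\gamma,\beta)$, every $\le^*$-decreasing sequence of length less than $\hat\gamma$ has a $\le^*$-lower bound: take the union of the domains and coordinatewise lower bounds. So an intersection of fewer than $\hat\gamma$ many $*$-dense open subsets is $*$-dense open.

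**(P3)** Suppose $r\le p$ in $P_\beta$, and the finitely many exceptional coordinates are below $\gamma$. Then $r$ is equivalent to $r{\restriction}\gamma\cup u$ for some $u\le^*p{\restriction}[\gamma,\beta)$ in $P([\gamma,\beta))$. To see this, for $\alpha\in\operatorname{dom}p\setminus\gamma$ replace $r(\alpha)$ by a name for "$r(\alpha)$ if $r(\alpha)\le^*p(\alpha)$, and $p(\alpha)$ otherwise".

**(P4)** If $i$ is the ultrapower map by a normal measure on $\mu\le\kappa$, then $i(P)_\mu=P_\mu$, $i(p){\restriction}\mu=p{\restriction}\mu$, and $\mu\notin\operatorname{dom}i(p)$.

The next proof is Magidor's argument [Ma]; see also [G2, §6].

**Lemma 3 (Prikry property).** *For every $p\in P_\beta$ and every sentence $\varphi$ of the forcing language, some $q\le^*p$ in $P_\beta$ decides $\varphi$.*

*Proof.* Suppose no $q\le^*p$ forces $\varphi$. For $\gamma\le\beta$, let $S_\gamma$ be the open set of $s\in P_\gamma$ such that $s\cup u\Vdash\varphi$ for some $u\le^*p{\restriction}[\gamma,\beta)$ in $P([\gamma,\beta))$. We recursively build $q\le^*p$, with the same domain, so that no extension of $q{\restriction}\gamma$ lies in $S_\gamma$. For $\gamma=0$ this is our assumption. For $\gamma=\beta$ it says $q\Vdash\neg\varphi$.

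If $\gamma$ is a limit and $s\le q{\restriction}\gamma$ lies in $S_\gamma$, then (P3) gives $s{\restriction}\delta\in S_\delta$ for some $\delta<\gamma$, a contradiction. If $\gamma=\alpha+1$ and $\alpha\notin\operatorname{dom}p$, then $s\in S_\gamma$ implies $s{\restriction}\alpha\in S_\alpha$, so again there is nothing to do.

If $\alpha\in\operatorname{dom}p$, use Lemma 2 to choose $q(\alpha)$ naming a $\le^*$-extension of $p(\alpha)$ that decides whether $\dot G_{\alpha+1}$ meets $S_{\alpha+1}$. It suffices to show that no $s\le q{\restriction}\alpha$ forces a positive decision.

Suppose $s$ does. There is then a maximal antichain $\{s_\xi\}\subseteq S_{\alpha+1}$ below $s'=s\cup\{(\alpha,q(\alpha))\}$, with witnesses $u_\xi$. It has size less than $\hat\alpha$, so we can define a condition $u$ on $\bigcup_\xi\operatorname{dom}u_\xi$ by mixing. Let $u(\delta)$ name $u_\xi(\delta)$ when $s_\xi\in\dot G$ and $\delta\in\operatorname{dom}u_\xi$. Otherwise let it name $p(\delta)$, or any condition if $\delta\notin\operatorname{dom}p$.

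Then $u\le^*p{\restriction}(\alpha,\beta)$ and $s_\xi\cup u\le s_\xi\cup u_\xi$ for all $\xi$. So $s'\cup u\Vdash\varphi$, and $s\in S_\alpha$, a contradiction. ∎

By Lemma 3 and (P2), $P$ adds no subsets of $\omega_1$, so it preserves $\omega_1$.

For $\gamma<\beta\le\kappa$ and a $*$-open $D\subseteq P_\beta$, let $D^\gamma$ be the set of $u\in P(\gamma,\beta)$ such that, for every $s\in P_{\gamma+1}$,
$$\text{if }s\cup v\in D\text{ for some }v\le^*u\text{ in }P(\gamma,\beta),\text{ then }s\cup u\in D.$$
Each $s$ imposes a $*$-dense open requirement on $u$. So **$D^\gamma$ is $*$-dense open**, by (P2).

**Lemma 4 (reduction).** *Let $\gamma<\beta\le\kappa$, and let $\rho$ be a $P_\beta$-name for an ordinal below $\lambda<\hat\gamma$. The set of $u\in P(\gamma,\beta)$ that force $\rho$ to equal some $P_{\gamma+1}$-name for an ordinal below $\lambda$ is $*$-dense open.*

*Proof.* Let $D_\nu$ be the set of conditions deciding "$\rho=\nu$", and take $u\in\bigcap_{\nu<\lambda}(D_\nu)^\gamma$. By Lemma 3, for each $\nu$ there are densely many $s\in P_{\gamma+1}$ with $s\cup u\in D_\nu$. So if $u\in G$, then $\rho^G$ is the unique $\nu$ such that $s\cup u\Vdash\rho=\nu$ for some $s\in G_{\gamma+1}$. ∎

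A set of conditions **ignores** $\Delta$ if membership in it depends only on the restriction of a condition to the complement of $\Delta$.

**Lemma 5 (fusion).** *Let $\mu\le\kappa$ be inaccessible. For $\gamma<\mu$, let $D_\gamma\subseteq P(\gamma,\kappa)$ be $*$-dense open and ignore $\{\mu\}$. Then for every $p$ there is $q\le^*p$ such that $q{\restriction}(\gamma,\kappa)\in D_\gamma$ for club many $\gamma<\mu$.*

*Proof.* We build a $\le^*$-decreasing sequence $\langle p_\xi:\xi\le\mu\rangle$ from $p_0=p$, never changing coordinate $\mu$. Along the way we choose clubs $C_\xi\subseteq\mu$ disjoint from $\operatorname{dom}p_\xi$, and a continuous increasing sequence $\langle\gamma_\xi:\xi<\mu\rangle$ with $\gamma_0\in C_0$. Put $\gamma_\mu=\mu$.

Obtain $p_{\xi+1}$ by strengthening $p_\xi$ strictly above $\gamma_\xi$, so that this part enters $D_{\gamma_\xi}$. Then choose $\gamma_{\xi+1}>\gamma_\xi$ in $\bigcap_{\eta\le\xi+1}C_\eta$. At limits we take unions of domains, so no $\gamma_\eta$ with $\eta<\mu$ ever enters a domain.

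At a limit $\xi\le\mu$, each coordinate up to $\gamma_\xi$ has stabilized, and each coordinate above $\gamma_\xi\ge\xi$ has a lower bound. The union of the domains is nonstationary in each inaccessible $\delta$. For $\delta<\gamma_\xi$ this holds by stabilization. For $\delta=\gamma_\xi$ it is witnessed by the club $\{\gamma_\eta:\eta<\xi\}$. For $\delta>\gamma_\xi$ we have a union of fewer than $\delta$ nonstationary sets. So $p_\xi$ exists. Take $q=p_\mu$. ∎

**Lemma 6 (small names).** *For every $h:\kappa\to V$ in $V[G]$ there is a set $e\subseteq(P\cap V_\kappa)\times\kappa\times V$ in $V$, of size at most $\kappa$, such that*
$$h(\xi)=y\iff\exists s\in G\ \ (s,\xi,y)\in e.$$

*Proof.* Let $D_\xi$ be the set of conditions deciding $\dot h(\xi)$. By Lemma 5 there is $q\in G$ with $q{\restriction}(\gamma,\kappa)\in\bigcap_{\xi<\gamma}(D_\xi)^\gamma$ for all $\gamma$ in a club $C$. Let $e$ consist of the triples $(s,\xi,y)$ such that, for some $\gamma<\kappa$, we have $s\in P_{\gamma+1}$ and $s\cup q{\restriction}(\gamma,\kappa)\Vdash\dot h(\xi)=\check y$.

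The implication from right to left follows from (P1). For the converse, take $r\le q$ in $G\cap D_\xi$. For large $\gamma\in C$, (P3) and the choice of $q$ give $r{\restriction}(\gamma+1)\cup q{\restriction}(\gamma,\kappa)\in D_\xi$. ∎

Lemma 6 has three consequences.

- **(S1)** Every subset of $\kappa$ in $V[G]$ has a name contained in $V_\kappa$.
- **(S2)** If $M$ is the ultrapower of $V$ by a normal measure on $\kappa$, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$. Apply the lemma to a sequence of names from $M$, and note that $e\cap M\in M$.
- **(S3)** If $\kappa$ is regular in $V[G]$, then every countable subset of $V$ in $V[G]$ is contained in some $Y\in V$ with $|Y|^V<\kappa$. Cover it by the range of a ground model function on $\kappa$, and bound the countably many indices needed.

**Lemma 7 (lifting).** *Let $i:V\to N$ be a finite iteration. There is a finite set $\Delta$ of inaccessibles of $N$, all at least $\operatorname{crit}(i)$, with the following property. If $D\in N$ is a $*$-dense open subset of $i(P)$ that ignores $\Delta$, then $i^{-1}[D]$ is $*$-dense open in $P$. For a single ultrapower with critical point $\mu$, we may take $\Delta=\{\mu,i(\mu)\}$.*

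*Proof.* Openness is clear. First consider a single ultrapower. If $\mu>\kappa$, then $i$ fixes $P$ and its elements, so assume $\mu\le\kappa$.

In $N$, the set $D^\mu$ is $*$-dense open and ignores $\{i(\mu)\}$. Represent it by a sequence $\langle D_\gamma:\gamma<\mu\rangle$ as in Lemma 5. Given $p$, that lemma and normality yield $q\le^*p$ with
$$u:=i(q){\restriction}(\mu,i(\kappa))\in D^\mu.$$
Some $\le^*$-extension of $i(q)=q{\restriction}\mu\cup u$ lies in $D$. Since $u\in D^\mu$ and $D$ ignores $\{\mu\}$, there is $s\le^*q{\restriction}\mu$ in $P_\mu$ with $s\cup u\in D$. Put $r=s\cup q{\restriction}[\mu,\kappa)$. Then $r\le^*q$ and, by (P4), $i(r)\le^*s\cup u$. So $i(r)\in D$.

For a longer iteration, write $i=i'\circ i_0$, where $i_0:V\to N_1$ is the first ultrapower and has critical point $\mu$. The induction hypothesis, applied in $N_1$, gives a set $\Delta'$ for $i'$. Let $\Delta=\Delta'\cup\{i'(\mu),i(\mu)\}$. If $D$ ignores $\Delta$, then $(i')^{-1}[D]\in N_1$ is $*$-dense open and ignores $\{\mu,i_0(\mu)\}$. Now apply the first case. ∎

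## 4. Proof of Theorem A

Assume the hypotheses of Theorem A. List the normal measures on $\kappa$ in the Mitchell order as $\langle U_\zeta:\zeta<\omega_1\rangle$, and put $M_\zeta=\operatorname{Ult}(V,U_\zeta)$. We show that sequences of ultrafilters lying in some $M_\zeta[G]$ can be glued, and then that every sequence lies in one.

**Proposition 8.** *In $V[G]$, $\kappa$ is measurable. Moreover, the gluing property holds for every $\omega$-sequence of nonprincipal $\kappa$-complete ultrafilters on $\kappa$ that belongs to some $M_\zeta[G]$.*

*Proof.* Let $i:V\to M=M_\zeta$ be the ultrapower map. By (S2), $M[G]$ and $V[G]$ have the same subsets of $\kappa$. Let $\vec W\in M[G]$ be an $\omega$-sequence of $\kappa$-complete ultrafilters on $\kappa$, possibly principal. Let $\mathcal F\subseteq i(P)$ consist of the conditions
$$i(p)\cup\{(\kappa,\tau)\},\qquad\text{where }p\in G\text{ and }\tau^G=(\vec W,\varnothing,A)\text{ for some rule }A\in M[G].$$
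Any two members of $\mathcal F$ have a common extension in $\mathcal F$: intersect the rules, and strengthen $p$ within $G$.

Every $i(P)$-name $\rho\in M$ for an ordinal below some $\lambda<\kappa$ is decided by a member of $\mathcal F$. Indeed, by Lemmas 4 and 7 there is $p\in G$ such that $i(p){\restriction}(\kappa,i(\kappa))$ forces $\rho$ to equal an $i(P)_{\kappa+1}$-name $\rho'$. By Lemma 2 in $M[G]$, some $\tau^G=(\vec W,\varnothing,A)$ decides $\rho'$. Strengthen $p$ within $G$ to force this decision.

Let $\dot b$ name the sequence added at coordinate $\kappa$ of $i(P)$. For names $\dot Z$ for subsets of $\kappa\times\kappa^\omega$, define
$$\dot Z^G\in\mathcal W\iff\text{some member of }\mathcal F\text{ forces }(\kappa,\dot b)\in i(\dot Z).$$
Since $\mathcal F$ is directed and contains an extension of $i(p)$ for each $p\in G$, this is independent of the name and defines a proper filter. By the previous paragraph, every partition into fewer than $\kappa$ pieces has a piece in $\mathcal W$. So $\mathcal W$ is a $\kappa$-complete ultrafilter. Its projection to the first coordinate is nonprincipal. Taking principal $W_n$, we see that $\kappa$ is measurable in $V[G]$.

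Now let the $W_n$ be nonprincipal. The rule $A(t)=\{x:x\text{ exceeds all entries of }t\}$ shows that $\mathcal W$ concentrates on pairs $(x,z)$ with $z$ increasing.

Let $X\in W_n$. By (S1), $X$ has a name $\dot X\subseteq V_\kappa$, and then $\dot X\subseteq i(\dot X)$. A rule with $A(t)=X$ for $|t|=n$ gives a member of $\mathcal F$ forcing $\dot b(n)\in\dot X\subseteq i(\dot X)$. So $(x,z)\mapsto z(n)$ projects $\mathcal W$ onto $W_n$. The ultrapower by $\mathcal W$, with $\eta_n=[(x,z)\mapsto z(n)]$, glues $\vec W$. ∎

**Lemma 9.** *If $i:V\to N$ is a finite iteration and $a\in i(V_\kappa)$, then $E=\{Z\subseteq V_\kappa:a\in i(Z)\}$ belongs to $M_\zeta$ for all large $\zeta<\omega_1$.*

*Proof.* Work in $V$ and induct on the length. For length zero, $E$ is principal. Otherwise write $i=i'\circ i_0$, where $i_0:V\to N_1$ is the ultrapower by a normal measure $U$ on $\mu$. In $N_1$, let $[x\mapsto E_x]_U$ be the ultrafilter derived from $i'$ and $a$. Then
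$$Z\in E\iff\{x<\mu:Z\in E_x\}\in U.$$
Apply the induction hypothesis in $N_1$. Since $i_0$ fixes $\omega_1$ and its elements, Łoś's theorem lets us assume that for one $\zeta_0<\omega_1$ we have $E_x\in M_\zeta$ for all $x$ and all $\zeta\ge\zeta_0$.

If $\mu>\kappa$, then $E_x=E$ for almost all $x$. If $\mu\le\kappa$, then for all large $\zeta$ the model $M_\zeta$ contains $U$ and, being closed under $\kappa$-sequences, also $\langle E_x:x<\mu\rangle$. So it contains $E$. ∎

The next proposition is the main step.

**Proposition 10.** *Every nonprincipal $\kappa$-complete ultrafilter $W$ on $\kappa$ in $V[G]$ belongs to $M_\zeta[G]$ for all large $\zeta<\omega_1$.*

*Proof.* Work in $V[G]$. Let $j:V[G]\to N[H]$ be the ultrapower map, where $N=j(V)$ and $H=j(G)$. Put $R=j(P)$ and $\varepsilon=[\mathrm{id}]_W$. By (K1) and (K3), $j{\restriction}V$ is an iteration map. For $a\in j(V_\kappa)$, let
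$$\operatorname{Hull}(a)=\{j(f)(a):f\in V,\ \operatorname{dom}f=V_\kappa\}.$$
This is the least elementary substructure of $N$ containing $j[V]\cup\{a\}$.

**Step 1: one stem works for all rules in a hull.** Let $\alpha\in[\kappa,j(\kappa))$ be inaccessible in $N$. Let $\dot W\in j(V_\kappa)$ be an $R_\alpha$-name for the sequence of ultrafilters chosen by $H$ at $\alpha$; for instance, take the first component of $q(\alpha)$ for some $q\in H$. Let $b_\alpha$ be the sequence added at $\alpha$.

*For each $c\in j(V_\kappa)$ there is $n<\omega$ such that $b_\alpha$ obeys $\dot A^H$ from $n$ on, for every $R_\alpha$-name $\dot A\in\operatorname{Hull}(c)$ for a $\dot W$-rule.*

Otherwise choose a counterexample $j(f_n)(c)$ for each $n$. By Proposition 8, $\kappa$ is regular, so by (S3) all the $f_n$ lie in a set $Y\in V$ of fewer than $\kappa$ functions on $V_\kappa$. All the counterexamples therefore lie in $\{g(c):g\in j(Y)\}$. This set belongs to $N$ and has size less than $\kappa\le\alpha$ there. In $N[H_\alpha]$, intersect the rules named by its members. The result is a single rule, which $b_\alpha$ obeys from some point on. This is a contradiction.

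**Step 2: the descent.** We define ordinals $\gamma_0>\gamma_1>\cdots$ and parameters $a_l\in j(V_\kappa)$ with $\gamma_l\in\operatorname{Hull}(a_l)$. Start with $\gamma_0=j(\kappa)$ and $a_0=\varepsilon$.

Given $a_l$, use Lemma 1 to factor $j{\restriction}V=k_l\circ i_l$, where $i_l$ is a finite iteration and $a_l\in\operatorname{ran}k_l$. Then $\operatorname{Hull}(a_l)\subseteq\operatorname{ran}k_l$. Let $\Delta_l$ be the image under $k_l$ of the finite set that Lemma 7 gives for $i_l$. Its members are inaccessible in $N$ and at least $\kappa$. It has the following property.

> $(*)_l$ If $I\subseteq j(\kappa)$ is an interval disjoint from $\Delta_l$, $D\subseteq R(I)$ is $*$-dense open, and $I,D\in\operatorname{ran}k_l$, then $j(p){\restriction}I\in D$ for some $p\in G$.

Indeed, $\{q\in R:q{\restriction}I\in D\}$ is $*$-dense open and ignores $\Delta_l$. Pull it back by $k_l$, and apply Lemma 7 and the genericity of $G$.

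If $\Delta_l\cap\gamma_l=\varnothing$, stop. Otherwise put
$$\gamma_{l+1}=\max(\Delta_l\cap\gamma_l).$$
Let $\dot W_l$ be a name as in Step 1 for $\alpha=\gamma_{l+1}$, and put $c_l=(a_l,\gamma_{l+1},\dot W_l)$. Take the $n$ that Step 1 gives for $c_l$, and put
$$t_l=b_{\gamma_{l+1}}{\restriction}n,\qquad a_{l+1}=(c_l,t_l).$$
Since the ordinals $\gamma_l$ decrease, the construction stops at some finite stage $m$.

Define $B_m=\{j(p){\restriction}\gamma_m:p\in G\}$. For $l<m$, let $B_l$ consist of the conditions
$$s\ \cup\ \{(\gamma_{l+1},(\dot W_l,\check t_l,\dot A))\}\ \cup\ j(p){\restriction}(\gamma_{l+1},\gamma_l),\tag{2}$$
where $s\in B_{l+1}$, $p\in G$, and $\dot A\in\operatorname{Hull}(c_l)\cap j(V_\kappa)$ is a name for a $\dot W_l$-rule. The middle part of (2) is in $H$, by (1) and the choice of $t_l$. So $B_l\subseteq H$ for all $l$, by (P1).

**Step 3: every $R_{\gamma_l}$-name $\rho\in\operatorname{Hull}(a_l)$ for $0$ or $1$ is decided by a member of $B_l$.** We use downward induction on $l$. For $l=m$, apply Lemma 3 and $(*)_m$ with $I=[0,\gamma_m)$.

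Let $l<m$ and $\alpha=\gamma_{l+1}$. By Lemma 4 and $(*)_l$, there is $p\in G$ such that $j(p){\restriction}(\alpha,\gamma_l)$ forces $\rho$ to equal an $R_{\alpha+1}$-name $\rho'$ for $0$ or $1$. By Lemma 2, there is a name $\dot A\in j(V_\kappa)$ for a $\dot W_l$-rule such that
$$\Vdash_{R_\alpha}\ \text{“}(\dot W_l,t,\dot A)\text{ decides }\rho'\text{ for every }t\text{”}.$$
Neither requirement mentions $t_l$. So by elementarity we may choose $\rho'$ and $\dot A$ in $\operatorname{Hull}(c_l)$.

Let $\rho''\in\operatorname{Hull}(a_{l+1})$ be an $R_\alpha$-name for the value that $(\dot W_l,\check t_l,\dot A)$ gives to $\rho'$. By induction, some $s\in B_{l+1}$ decides $\rho''$. Then the condition (2) decides $\rho$.

**Step 4: defining $W$ in $M_\zeta[G]$.** The tuple $a=a_m$ lists $\varepsilon$ and all the $\gamma_{l+1}$, $\dot W_l$ and $t_l$. Let $\pi\in V$ be the coordinate projection with $j(\pi)(a)=\varepsilon$, and let
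$$E=\{Z\in V_{\kappa+1}:a\in j(Z)\}.$$
This ultrafilter is derived from $i_m$ and $k_m^{-1}(a)$. By Lemma 9, $E\in M_\zeta$ for all large $\zeta$.

Each rule name in (2) is $j(f_l)(c_l)$ for some $f_l:V_\kappa\to V_\kappa$ in $V$. So (2) builds the members of $B_0$ by one fixed formula from $a$, $j(\vec p)$ and $j(\vec f)$, where $\vec p\in G^{m+1}$ and $\vec f=\langle f_l:l<m\rangle$. For $x\in V_\kappa$, let $q_{\vec p,\vec f}(x)\in P$ be the result of applying the same formula in $V$ to $x$, $\vec p$ and $\vec f$. If this does not give a condition, use the empty condition. As $\vec p$ and $\vec f$ vary, the conditions $j(q_{\vec p,\vec f})(a)$ all lie in $H$, and they include every member of $B_0$.

Let $\dot X\in V_{\kappa+1}$ be a name for a subset of $\kappa$. Apply Step 3, with $l=0$, to the truth value of "$\varepsilon\in j(\dot X)$". We obtain
$$\dot X^G\in W\iff\exists\vec p\in G^{m+1}\ \exists\vec f\quad\{x\in V_\kappa:q_{\vec p,\vec f}(x)\Vdash_P\pi(x)\in\dot X\}\in E.$$
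By (S1), this defines $W$ from $V_{\kappa+1}$, $P$, $G$ and $E$. Forcing for atomic formulas is absolute, and every $M_\zeta$ contains $V_{\kappa+1}$ and $P$. So $W\in M_\zeta[G]$ whenever $E\in M_\zeta$. ∎

**Proof of Theorem A.** Let $\langle W_n:n<\omega\rangle\in V[G]$ be a sequence of nonprincipal $\kappa$-complete ultrafilters on $\kappa$. Since $\omega_1$ is preserved, Proposition 10 gives one $\zeta<\omega_1$ with $W_n\in M_\zeta[G]$ for all $n$. By (S2), the sequence belongs to $M_\zeta[G]$. Apply Proposition 8. ∎

## 5. Proof of Theorem B

Suppose $\kappa$ has the $\omega$-gluing property and $o^K(\kappa)<\omega_1$. By (K2), $K$ has only countably many normal measures on $\kappa$. Let $S$ be the set of those that extend to a $\kappa$-complete ultrafilter in $V$. The trace on $K$ of any normal measure on $\kappa$ is in $S$ by (K4), so $S\ne\varnothing$.

Choose $\kappa$-complete ultrafilters $W_n$ such that $\langle W_n\cap K:n<\omega\rangle$ enumerates $S$ with each member repeated infinitely often. Let $j:V\to M$ and $\langle\eta_n:n<\omega\rangle$ glue them, and put $\eta=\sup_n\eta_n$. The sequence $\langle\eta_n\rangle$ lies in $M$, where $j(\kappa)$ is regular, so $\eta<j(\kappa)$.

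By (K3), $j{\restriction}K$ is the map $j_{0\theta}:K\to N_\theta=K^M$ of a normal iteration, with measures $E_\nu$ and critical points $\mu_\nu$.

**Claim.** *Suppose $\delta<j(\kappa)$ lies in $j(C)$ for every club $C\subseteq\kappa$ in $K$. Then $U=\{A\in\mathcal P(\kappa)\cap K:\delta\in j(A)\}$ is a normal measure of $K$, and for some $\nu<\theta$ we have $\mu_\nu=\delta$ and $E_\nu=j_{0\nu}(U)$.*

*Proof.* Let $\nu$ be least such that $\nu=\theta$ or $\mu_\nu\ge\delta$. Any $\xi<j_{0\nu}(\kappa)$ has the form $j_{0\nu}(f)(a)$, with $f\in K$ and $a\in\delta^{<\omega}$. The club of closure points of $f$ below $\kappa$ shows that
$$\xi\le j_{\nu\theta}(\xi)=j(f)(a)<\delta.$$
Hence $j_{0\nu}(\kappa)\le\delta<j(\kappa)$. So $j_{\nu\theta}$ moves $j_{0\nu}(\kappa)$, which gives $\nu<\theta$ and
$$\mu_\nu\le j_{0\nu}(\kappa)\le\delta\le\mu_\nu.$$
As $K$ has fewer than $\kappa$ normal measures on $\kappa$, we have $E_\nu=j_{0\nu}(U')$ for one of them. Finally, $A\in U'$ iff $j_{0\nu}(A)\in E_\nu$ iff $\delta\in j(A)$. So $U'=U$. ∎

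The Claim applies to each $\eta_n$, because $W_n\cap K$ is normal. It then applies to $\eta$, because each $j(C)$ is closed. We obtain stages $\nu_n$ and $\nu$, and a normal measure $U$ of $K$, with
$$\mu_{\nu_n}=\eta_n,\quad E_{\nu_n}=j_{0\nu_n}(W_n\cap K),\qquad\mu_\nu=\eta,\quad E_\nu=j_{0\nu}(U).$$
Since the critical points increase, $\nu=\sup_n\nu_n$. The ultrafilter $\{X\subseteq\kappa:\eta\in j(X)\}$ extends $U$, so $U\in S$. Therefore the set $I=\{n:W_n\cap K=U\}$ is infinite.

Let $A\in\mathcal P(\eta)\cap K^M=\mathcal P(\eta)\cap N_\nu$. For all large $n$ we can write $A=j_{\nu_n\nu}(A_n)$. If also $n\in I$, then
$$A\in E_\nu\iff A_n\in E_{\nu_n}\iff\eta_n\in A.$$
So $E_\nu$ is the trace on $K^M$ of the tail filter of $\langle\eta_n:n\in I\rangle$. In particular, $E_\nu\in M$.

We check that $\operatorname{Ult}(K^M,E_\nu)$ is well-founded. Let $\pi_\nu:N_\nu\to N'_\nu$ be the ultrapower map by $E_\nu$, and copy the iteration from stage $\nu$ onward along $\pi_\nu$. That is, put
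$$N'_{\xi+1}=\operatorname{Ult}(N'_\xi,\pi_\xi(E_\xi)),\qquad\pi_{\xi+1}([f])=[\pi_\xi(f)],$$
and take direct limits at limit stages.

All the $\pi_\xi$ agree with $\pi_\nu$ on subsets $A$ of $\eta$. At successor stages this holds because $A$ is represented by $x\mapsto A\cap x$. At limit stages it holds because, after stage $\nu$, the critical points of the two iterations exceed $\eta$ and $\pi_\nu(\eta)$ respectively. Thus $[f]\mapsto\pi_\theta(f)(\eta)$ embeds $\operatorname{Ult}(K^M,E_\nu)$ into $N'_\theta$, which is an iterate of $K$ and so is well-founded.

Now (K4), applied in $M$, gives $E_\nu\in K^M$. But $K^M=N_\theta$ has the same subsets of $\mathcal P(\eta)$ as $N_{\nu+1}$, and $E_\nu\notin N_{\nu+1}=\operatorname{Ult}(N_\nu,E_\nu)$. This contradiction proves Theorem B. ∎
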